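\documentclass[10pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hcK}{\widehat{\mathcal{K}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\herm}{\mathsf{H}}
\newcommand{\trans}{\mathsf{T}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\mspan}{span}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Complete Interpolation Conditions and Optimal Convergence Rates for
Structured Bilinear Control Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
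We sharpen the theory of structure-preserving interpolation for bilinear control
systems in two directions. First, we determine exactly which values and
derivatives of the subsystem transfer functions are matched by two-sided
projection. The resulting list is longer than the known one, and the errors in
all other data can be arbitrary. Then, we turn to the choice of interpolation
points. For systems with analytic coefficients, a coercive linear part and a
small-gain condition, we show that suitably chosen points give an error of order
$r^{-\alpha}$ over the whole Volterra series, where $r$ is the reduced order. We
identify $\alpha$ and prove that, in the worst case, no reduced-order bilinear
model of any structure does better by more than a constant factor.

\medskip\noindent\textbf{Keywords:} model reduction, bilinear systems,
structured interpolation, Hermite interpolation, optimal convergence rates.

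\medskip\noindent\textbf{AMS subject classifications:}
30E05, 41A25, 41A46, 65D05, 93A15, 93C10.
\end{abstract}

\section{Introduction}

Control systems in which the input multiplies the state occur in mechanics, heat
transfer and many other fields~\cite{Moh73}. Such bilinear systems usually carry
a differential structure that reflects their physical origin. A mechanical
model, for instance, may read
\begin{equation}\label{eq:mech}
  M\ddot q(t)+D\dot q(t)+Kq(t)=\sum_{i=1}^m N_iq(t)u_i(t)+Bu(t),
  \qquad y(t)=Cq(t),
\end{equation}
with $q(t)\in\mathbb{R}^n$, and other models contain internal delays. For large
$n$, one seeks a model of much smaller order $r$ with the same structure and
nearly the same input-to-output behavior.

For first-order systems, the interpolatory methods include moment
matching~\cite{BaiS06,BreD10,PetWL16}, the Loewner framework~\cite{AntGI16} and
methods based on necessary conditions for
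$\mathcal{H}_2$-optimality~\cite{BenB12,FlaG15}. Building on the linear theory
of~\cite{BeaG09}, Benner, Gugercin and Werner~\cite{BenGW20} treated general
structures. Their main results \cite[Theorems~7 and~9]{BenGW20} are sufficient
conditions on the projection spaces for Hermite interpolation of the subsystem
transfer functions. If both spaces use the same points, one further derivative
is matched \cite[Corollaries~1 and~2]{BenGW20}. Sufficient conditions of this
type have since been given for parametric systems~\cite{BenGW21}, tangential
interpolation~\cite{BenGW22} and polynomial nonlinearities~\cite{GoyPB23}. The
choice of good or optimal points was left open in~\cite{BenGW20}. Existing
strategies for related problems compress a large set of samples~\cite{GoyPB23},
sample actively~\cite{RedGPB24} or maximize an a posteriori
bound~\cite{KhaAFB21}. We are not aware of a convergence rate for any of them in
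the bilinear case.

In this paper, we answer two questions. The first is which interpolation
conditions two-sided projection really enforces. We give the complete list
(Theorems~\ref{thm:interp} and~\ref{thm:complete}). In particular, sampling
$\ell$ derivatives on both sides matches $2\ell+1$ derivatives in any one
variable, where $\ell+1$ were known. The second question is how accurate the
interpolant can be made by choosing the points well. For a class $\fS$ of
analytic, coercive systems of arbitrary order and a frequency-weighted
$L^2$-norm, we prove
\begin{equation}\label{eq:main}
  c_1r^{-\alpha}\le
  \sup_{G\in\fS}\ \inf_{\widetilde G\text{ arbitrary}}\|G-\widetilde G\|_\mu\le
  \sup_{G\in\fS}\ \inf_{\hG\text{ interpolatory}}\|G-\hG\|_\mu\le c_2r^{-\alpha}
\end{equation}
(Theorems~\ref{thm:upper} and~\ref{thm:lower}). Both infima are over bilinear
models of order at most $r$, and the second one only admits
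structure-preserving projections onto spans of interpolation vectors.

Section~\ref{sec:basics} fixes the setting and a notation for interpolation
data. Section~\ref{sec:interp} contains an exact error representation and the
complete interpolation theorem. Section~\ref{sec:rates} proves~\eqref{eq:main}
and gives examples, and Section~\ref{sec:concl} summarizes the results and their
limits.

\section{Structured bilinear systems}\label{sec:basics}

\subsection{Transfer functions and projection}

As in~\cite{BenGW20}, a structured bilinear system $G$ of order $n$ is given by
matrix functions $\cK,\cN_1,\dots,\cN_m$ of size $n\times n$, $\cB$ of size
$n\times m$ and $\cC$ of size $p\times n$. Its $k$-th transfer function $G_k$ is
a $p\times m^k$ matrix. The entry with input channels
$i_0,\dots,i_{k-1}\in\{1,\dots,m\}$ and output channel $o\in\{1,\dots,p\}$ is
\begin{equation}\label{eq:entry}
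  g(s_1,\dots,s_k)=e_o^\trans\cC(s_k)K_k^{-1}N_{k-1}K_{k-1}^{-1}\cdots
  N_1K_1^{-1}\cB(s_1)e_{i_0},
\end{equation}
where we abbreviate $K_l=\cK(s_l)$ and $N_l=\cN_{i_l}(s_l)$. First-order systems
have $\cK(s)=sI-A$ and constant $\cN_i,\cB,\cC$, while~\eqref{eq:mech} has
$\cK(s)=s^2M+sD+K$. We will need the partial products
\begin{equation}\label{eq:partial}
  x_l=K_l^{-1}N_{l-1}\cdots N_1K_1^{-1}\cB(s_1)e_{i_0},\qquad
  y_l^\herm=e_o^\trans\cC(s_k)K_k^{-1}N_{k-1}\cdots N_lK_l^{-1}.
\end{equation}
For $V,W\in\C^{n\times r}$, the reduced-order system $\hG$ is defined by
\begin{equation}\label{eq:proj}
  \hcK=W^\herm\cK V,\quad \widehat\cN_i=W^\herm\cN_iV,\quad
  \widehat\cB=W^\herm\cB,\quad \widehat\cC=\cC V.
\end{equation}
It has the same structure as $G$. Its entries $\hat g$ arise
from~\eqref{eq:entry} by replacing each $K_l^{-1}$ with
$T_l=V\hcK(s_l)^{-1}W^\herm$.

\subsection{Moving from chains to trees of interpolation data}

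We treat input channels, output channels and points of $\C$ as three distinct
kinds of symbols. Let $\sigma^{[j]}$ denote a \emph{run} of $j+1$ copies of the
point $\sigma$. A \emph{word} is a string
\begin{equation}\label{eq:word}
  w=i_0\,\sigma_1^{[j_1]}\,i_1\,\sigma_2^{[j_2]}\cdots
  i_{k-1}\,\sigma_k^{[j_k]}\,o,
\end{equation}
and $G[w]$ is the Taylor coefficient of $\prod_l(s_l-\sigma_l)^{j_l}$
in~\eqref{eq:entry}. Words thus enumerate all values and partial derivatives of
all entries of all $G_k$.

A \emph{right word} $u$ is an initial segment of a word that ends with a point,
and $x_u$ is the corresponding Taylor coefficient of $x_l$
in~\eqref{eq:partial}. A \emph{left word} $v$ is a final segment that begins
with a point, and $y_v^\herm$ is the corresponding coefficient of $y_l^\herm$.
A \emph{right tree} $\sR$ is a finite set of right words which contains, with
each element, all its initial segments that are right words. A \emph{left tree}
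$\sL$ is defined likewise with final segments. Such sets are analogous to the
nice selections of~\cite{PetWL16}. We consider bases with
\begin{equation}\label{eq:spaces}
  x_u\in\mspan(V)\quad(u\in\sR),\qquad y_v\in\mspan(W)\quad(v\in\sL).
\end{equation}
The constructions of~\cite{BenGW20} are the special case in which $\sR$ consists
of the right words that begin some
$i_0\sigma_1^{[\ell_1]}\cdots i_{k-1}\sigma_k^{[\ell_k]}$, with fixed points and
orders and arbitrary channels, and similarly for $\sL$.

We call a word \emph{covered} if each occurrence of a point in it is the last
symbol of an initial segment in $\sR$ or the first symbol of a final segment
in $\sL$.

\section{Interpolation by two-sided projection}\label{sec:interp}

\subsection{Structured error representation}

The following identity expresses the error through products of left and right
residuals. Products of residuals are familiar from a posteriori estimates; see,
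e.g.,~\cite{KhaAFB21}. Let $\Pi_V$ and $\Pi_W$ be the orthogonal projectors onto
$\mspan(V)^\perp$ and $\mspan(W)^\perp$.

\begin{lemma}[Error representation]\label{lem:error}
Let $\cK$ and $\hcK$ be invertible at $s_1,\dots,s_k$. Set
$M_{ll}=K_l-K_lT_lK_l$ and, for $h<l$,
\[
  M_{lh}=-(I-K_lT_l)\,N_{l-1}T_{l-1}\cdots T_{h+1}N_h\,(I-T_hK_h).
\]
Then $M_{lh}=\Pi_WM_{lh}\Pi_V$ for $h\le l$, and
\begin{equation}\label{eq:error}
  g-\hat g=\sum_{1\le h\le l\le k}y_l^\herm M_{lh}x_h.
\end{equation}
\end{lemma}
\begin{proof}
The first claim follows from $(I-T_lK_l)V=0$ and $W^\herm(I-K_lT_l)=0$. For the
second, write $T_l=K_l^{-1}-\Delta_l$, where
\[
  \Delta_l=K_l^{-1}(I-K_lT_l)=(I-T_lK_l)K_l^{-1}=K_l^{-1}M_{ll}K_l^{-1},
\]
and expand $\hat g$. The term without any $\Delta$ is $g$. Group the others by
the smallest index $h$ and the largest index $l$ at which $-\Delta$ is chosen.
The factors at the indices in between sum back to $T$, so each group equals
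$-y_l^\herm M_{lh}x_h$.
\end{proof}

\subsection{Hermite interpolation}

\begin{theorem}[Interpolation on trees]\label{thm:interp}
Let $\sR$ and $\sL$ be a right and a left tree. Suppose that the matrix functions
of $G$ are analytic, and $\cK$ and $\hcK$ invertible, at all points that occur
in them. If~\eqref{eq:spaces} holds, then
\[
  G[w]=\hG[w]\qquad\text{for every covered word }w.
\]
The number of covered words is exactly $m|\sR||\sL|+p|\sR|+m|\sL|$.
\end{theorem}
\begin{proof}
Let $w$ in~\eqref{eq:word} be covered. In its $q$-th run, let $a_q$ be the number
of points that end an initial segment in $\sR$, and $b_q$ the number that begin
a final segment in $\sL$. Then $a_q+b_q\ge j_q+1$. In the term
$y_l^\herm\Pi_WM_{lh}\Pi_Vx_h$ of~\eqref{eq:error}, the variables
$s_1,\dots,s_{h-1}$ occur only in $x_h$, and $s_{l+1},\dots,s_k$ only in $y_l$.
Extract the Taylor coefficients prescribed by $w$ in these variables.
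By~\eqref{eq:spaces}, what remains of $\Pi_Vx_h$ is divisible by
$(s_h-\sigma_h)^{a_h}$, and what remains of $y_l^\herm\Pi_W$ is divisible by
$(s_l-\sigma_l)^{b_l}$. If $h=l$, the term vanishes to order $a_l+b_l>j_l$. If
$h<l$, then either $a_h=j_h+1$, or the tree property forces $a_l=0$ and hence
$b_l=j_l+1$. In all cases the coefficient belonging to $w$ is zero.

For the count, split a covered word before the first point that does not end an
initial segment in $\sR$. If there is no such point, then $w=uo$ with $u\in\sR$,
which gives $p|\sR|$ words. Otherwise $w=tv$ with $v\in\sL$. Fix $v$, let
$\sigma$ be its first symbol, and let $\sR_\sigma$ be the set of elements of
$\sR$ ending in $\sigma$. The possible $t$ are the strings of the form $i$, or
$ui$ with $u\in\sR$, or $u\in\sR_\sigma$, subject to $t\sigma\notin\sR$. There
are $m(|\sR|+1)+|\sR_\sigma|$ strings of these forms, and $t\mapsto t\sigma$ maps
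the excluded ones bijectively onto $\sR_\sigma$. So each $v$ gives
$m(|\sR|+1)$ words.
\end{proof}

Tangential conditions are included: apply the theorem to the system whose
channels are the columns $\cB b$, the matrices $\sum_id_i\cN_i$ and the rows
$c^\herm\cC$ for the desired directions $b,d,c$. For the spaces
of~\cite{BenGW20}, we obtain the following statement, whose case $k=1$ is
in~\cite{BeaG09}.

\begin{corollary}[Order doubling]\label{cor:double}
Let $V$ and $W$ be constructed as in \cite[Theorem~7 or~9]{BenGW20} from the same
points $\sigma_1,\dots,\sigma_k$, with derivative orders $\ell_1,\dots,\ell_k$
and $\nu_1,\dots,\nu_k$. Then, for $1\le q\le k$ and $0\le j\le\ell_q+\nu_q+1$,
\[
  \partial_{s_1}^{\ell_1}\cdots\partial_{s_{q-1}}^{\ell_{q-1}}\,
  \partial_{s_q}^{j}\,
  \partial_{s_{q+1}}^{\nu_{q+1}}\cdots\partial_{s_k}^{\nu_k}
  (G_k-\hG_k)(\sigma_1,\dots,\sigma_k)=0.
\]
\end{corollary}
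\begin{proof}
The $q$-th run has at most $(\ell_q+1)+(\nu_q+1)$ points, so the corresponding
words are covered.
\end{proof}

As a small example, take $m=p=1$, $k=2$, $\sigma_1\ne\sigma_2$ and all orders
equal to one, so that $|\sR|=|\sL|=4$. Theorem~7 and Corollary~1
of~\cite{BenGW20} list 22 distinct conditions. Theorem~\ref{thm:interp} gives 24,
the additional ones being $\partial_{s_1}^3\partial_{s_2}G_2$ and
$\partial_{s_1}\partial_{s_2}^3G_2$ at $(\sigma_1,\sigma_2)$. In general,
$|\sR|=|\sL|=r$ yields $mr^2+(m+p)r$ conditions, whichever points coincide. This
is the number of parameters of a first-order model of order $r$ up to
similarity.

\subsection{Completeness of the interpolation conditions}

The next theorem shows that~\eqref{eq:spaces} implies no further interpolation
condition, even for first-order systems. Its proof uses the principle behind the
Loewner framework~\cite{AntGI16} that the projected matrices are determined by
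the matched data.

\begin{theorem}[Completeness]\label{thm:complete}
Let $\sR,\sL$ be trees with $r=\max(|\sR|,|\sL|)\ge1$. Let $\mathsf{S}$ be a
finite set of words that are not covered, and let $\delta_w\in\C$,
$w\in\mathsf{S}$, be arbitrary. Then there are a first-order system $G$ and
$V,W\in\C^{n\times r}$ satisfying the assumptions of Theorem~\ref{thm:interp}
such that $G[w]-\hG[w]=\delta_w$ for all $w\in\mathsf{S}$.
\end{theorem}
\begin{proof}
Adding one-point words with new points to the smaller tree, we may assume
$|\sR|=|\sL|=r$. Let $\Sigma$ be the set of points occurring in $\sR$, $\sL$ and
$\mathsf{S}$. All systems below are of first order with no eigenvalue of $A$
in~$\Sigma$.

First, we find a system $G^0$ of order $r$ for which $X^0=[x_u]_{u\in\sR}$ and
$Y^0=[y_v]_{v\in\sL}$ are invertible. Since $\det X^0$ and $\det (Y^0)^\herm$ are
rational in the system matrices, it suffices to make each nonzero separately.
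For each string $t$ ending in a channel, let $r_t$ be the number of elements of
$\sR$ of the form $t\sigma^{[j]}$. Let $A$ be diagonal with distinct entries and
one block of size $r_t$ for each $t$. Let $b_t$ have ones in block $t$ and zeros
elsewhere. The vectors $\xi_u=(-1)^j(\sigma I-A)^{-j-1}b_t$, for
$u=t\sigma^{[j]}\in\sR$, form a basis because confluent Cauchy matrices are
invertible. Define $\cB e_i=b_i$ and $\cN_i\xi_u=b_{ui}$. Then $x_u=\xi_u$ by
induction. The transposed construction works for $Y^0$.

Second, we find a system $G^1$ with $G^1[w]=0$ for covered $w$ and
$G^1[w]=\delta_w$ on $\mathsf{S}$. Take $w$ as in~\eqref{eq:word}. By Hermite
interpolation, there are strictly proper rational functions
$h_l(s)=c_l(sI-A_l)^{-1}b_l$ whose Taylor coefficients on $\Sigma$ vanish up to
any given order, except that the $j_l$-th one at $\sigma_l$ equals~$1$. Let
$A=\operatorname{diag}(A_1,\dots,A_k)$, put $b_{l+1}c_l$ into block $(l+1,l)$ of
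$\cN_{i_l}$, put $b_1e_{i_0}^\trans$ into the first block of $\cB$, and put
$e_oc_k$ into the last block of $\cC$. The only nonzero transfer function entry
of this system is $\prod_lh_l(s_l)$, with the channels of $w$. A parallel
connection of multiples of such systems gives $G^1$.

For $G^1$ and $u\in\sR$, $v\in\sL$, we have
\[
  e_o^\trans\cC x_u=G^1[uo]=0,\qquad y_v^\herm\cB e_i=G^1[iv]=0,\qquad
  y_v^\herm\cN_ix_u=G^1[uiv]=0.
\]
Write $u=t\sigma^{[a]}$ and $v=\varsigma^{[b]}t'$ with maximal runs. If
$\sigma=\varsigma$, then $y_v^\herm x_u=-G^1[uv]=0$. Otherwise, partial fractions
express $y_v^\herm x_u$ as a linear combination of $G^1[t\sigma^{[a']}t']$,
$a'\le a$, and $G^1[t\varsigma^{[b']}t']$, $b'\le b$. These words are covered, so
again $y_v^\herm x_u=0$. Moreover, $(\sigma I-A)x_u$ is one of $-x_{u'}$,
$\cN_ix_{u'}$ or $\cB e_i$ with $u'\in\sR$. Hence $y_v^\herm Ax_u=0$ as well.

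Finally, let $G$ be the parallel connection of $G^0$ and $G^1$, and let
$V=[x_u]_{u\in\sR}$ and $W=[y_v]_{v\in\sL}$ be its interpolation vectors. We have
just shown that the $G^1$-part contributes nothing to~\eqref{eq:proj}. So $\hG$
is $G^0$ transformed by the invertible matrices $X^0$ and $Y^0$, and
$G-\hG=G^1$.
\end{proof}

\section{Optimal choice of interpolation points}\label{sec:rates}

\subsection{System class and critical exponent}

Let $\Omega\subset\C$ be a bounded domain. Let $\mu$ be a Borel probability
measure whose support $F$, the frequency range of interest, is an infinite
compact subset of $\Omega$. We measure systems by
\[
  \|G\|_\mu^2=\sum_{k=1}^\infty\int\|G_k(s_1,\dots,s_k)\|_{\mathrm F}^2
  \dd\mu(s_1)\cdots\dd\mu(s_k).
\]
Fix $\kappa\ge1$ and $\eta>0$ with $\vartheta:=m\eta^2<1$. The class $\fS$
consists of all systems, of any order $n$, whose matrix functions are analytic
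on $\Omega$ and satisfy there, in the spectral norm,
\begin{equation}\label{eq:class}
  |x^\herm\cK x|\ge\|x\|^2\ \ (x\in\C^n),\qquad \|\cK\|\le\kappa,\qquad
  \|\cN_i\|\le\eta,\qquad \|\cB\|,\|\cC\|\le1.
\end{equation}
Then $\|\cK^{-1}\|\le1$ and $\|G\|_\mu^2\le pm/(1-\vartheta)$. The condition
$\vartheta<1$ is necessary for a finite norm, as the scalar system with $\cK=1$
and $\cN_i=\eta$ shows. If $W=V$ has orthonormal columns, then $\hG$
inherits~\eqref{eq:class}. In particular, $\hcK$ is invertible on all of
$\Omega$.

For a vector function $f$ on $\Omega$ and a measure $\omega$, put
$|f|=\sup_\Omega\|f\|$ and $\Gamma_\omega(f)=\int ff^\herm\dd\omega$. For $t>0$,
define
\[
  \gamma_\omega(t)=\sup\big\{\tr\Gamma_\omega(f)^{t/2}\ :\
  d\ge1,\ f\colon\Omega\to\C^d\text{ analytic},\ |f|\le1\big\}.
\]

\begin{lemma}[Critical exponent]\label{lem:beta}
If $\omega$ is finite with compact support in $\Omega$, then
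$\gamma_\omega(t)<\infty$ for all $t>0$. There is exactly one $\beta\in(0,2)$
with
\begin{equation}\label{eq:beta}
  m\,\eta^\beta\,\gamma_\mu(\beta)=1.
\end{equation}
\end{lemma}
\begin{proof}
Cover the support by $J$ discs whose concentric doubles lie in $\Omega$. On each
disc, the Taylor polynomial of $f$ of degree $l-1$ has error at most $2^{1-l}$
and takes values in a space of dimension at most $l$. So the $(Jl+1)$-st largest
eigenvalue of $\Gamma_\omega(f)$ is at most $\omega(\Omega)4^{1-l}$, which gives
finiteness. The function $\gamma_\mu$ is a supremum of convex nonincreasing
functions, hence continuous and nonincreasing, and $\gamma_\mu(2)=1$. For a
multiple $f$ of $(1,s,\dots,s^{d-1})^\trans$, the matrix $\Gamma_\mu(f)$ has rank
$d$, so $\gamma_\mu(t)\to\infty$ as $t\to0$. The left-hand side
of~\eqref{eq:beta} thus decreases strictly and continuously from $\infty$ to
$\vartheta<1$.
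\end{proof}

The exponent in~\eqref{eq:main} will be
\begin{equation}\label{eq:alpha}
  \alpha=\frac2\beta-\frac12 .
\end{equation}
Fix $0<\varrho<\operatorname{dist}(F,\partial\Omega)$. Let $\nu$ be the area
measure on the closed $\varrho$-neighborhood of $F$, divided by $\pi\varrho^2$.
By the mean value property, every analytic or anti-analytic $f$ satisfies
\begin{equation}\label{eq:dom}
  f(s)f(s)^\herm\preceq\Gamma_\nu(f)\quad(s\in F),\qquad\text{and hence}\qquad
  \Gamma_\mu(f)\preceq\Gamma_\nu(f).
\end{equation}
From now on, $\lesssim$ hides constants that depend only on
$\Omega,\mu,\varrho,m,p,\eta,\kappa$. They never depend on $n$, $r$ or the
particular system.

\subsection{Structured Gramians}

We begin with a counting argument. An \emph{antichain} in a forest is a set of
nodes none of which is an ancestor of another.

\begin{lemma}[Counting]\label{lem:count}
Consider a forest with at most $\max(m,p)$ roots, whose nodes have sizes $t_z>0$.
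Suppose that roots have size at most $1$, and that the children $z'$ of each node
$z$ satisfy $t_{z'}\le\eta t_z$ and $\sum_{z'}t_{z'}^\beta\le t_z^\beta$. Then,
for every $\delta>0$, the set $\{z:\delta<t_z\le2\delta\}$ is a union of
$\lesssim1$ disjoint antichains and has $\lesssim\delta^{-\beta}$ elements.
\end{lemma}
\begin{proof}
If $\eta^h\le1/2$, every path meets this set at most $h$ times. Sorting its nodes
by their number of ancestors in the set gives at most $h$ antichains. On each
antichain, $\sum t_z^\beta\le\max(m,p)$.
\end{proof}

Let $G\in\fS$ and $\Phi_i=\cN_i\cK^{-1}$. We attach two forests of analytic
functions $z$ to $G$, with sizes $|z|$, omitting nodes that vanish. The roots of
the \emph{right forest} are the columns of $\cB$. For a node $z$ and a channel
$i$, the spectral decomposition of $\Gamma_\mu(\Phi_iz)$ gives a finite expansion
\begin{equation}\label{eq:children}
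  \Phi_i(s)z(s)=\sum_{z'}\varphi_{z'}(s)\,z'\qquad\text{in }L^2(\mu).
\end{equation}
Here the $\varphi_{z'}$ are orthonormal, and the $z'$ are constant vectors whose
squared norms are the nonzero eigenvalues. These $z'$, for all $i$, are the
children of $z$. The roots of the \emph{left forest} are the rows of $\cC$. For a
node $z$, expand $z\cK^{-1}=\sum_j\varphi_j\zeta_j$ in the same way, and take all
rows $\zeta_j\cN_i$ as children. In both forests, $|z'|\le\eta|z|$ and
$\sum_{z'}|z'|^\beta\le m\eta^\beta\gamma_\mu(\beta)|z|^\beta=|z|^\beta$. So
Lemma~\ref{lem:count} applies.

Next, we define the Gramians
\begin{align*}
  S_\sR&=\sum_{k\ge1}\ \sum_{i_0,\dots,i_{k-1}}\int x_kx_k^\herm
    \dd\mu(s_1)\cdots\dd\mu(s_{k-1})\dd\nu(s_k),\\
  S_\sL&=\sum_{k\ge1}\ \sum_{i_1,\dots,i_{k-1},o}\int y_1y_1^\herm
    \dd\nu(s_1)\dd\mu(s_2)\cdots\dd\mu(s_k).
\end{align*}
Both are of the form
\begin{equation}\label{eq:gram}
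  S=S_1+\cF(Z),\qquad Z=\sum_{j\ge0}\cL^j(Z_1),
\end{equation}
where $S_1$ is the term with $k=1$. On the right,
\[
  Z_1=\sum_i\int\Phi_i\cB\cB^\herm\Phi_i^\herm\dd\mu,\quad
  \cL(X)=\sum_i\int\Phi_iX\Phi_i^\herm\dd\mu,\quad
  \cF(X)=\int\cK^{-1}X\cK^{-\herm}\dd\nu,
\]
and on the left,
\[
  Z_1=\int\cK^{-\herm}\cC^\herm\cC\cK^{-1}\dd\mu,\quad
  \cL(X)=\sum_i\int\Phi_i^\herm X\Phi_i\dd\mu,\quad
  \cF(X)=\sum_i\int\Phi_i^\herm X\Phi_i\dd\nu.
\]
The maps $\cL$ and $\cF$ preserve the order $\preceq$. On positive semidefinite
matrices, $\cL$ multiplies both norm and trace by at most $\vartheta$, and $\cF$
multiplies them by $\lesssim1$. Inserting~\eqref{eq:children} repeatedly and
using orthonormality gives
\begin{equation}\label{eq:nodesum}
  S_\sR=\sum_z\Gamma_\nu(\cK^{-1}z),\qquad
  Z=\sum_z\sum_i\Gamma_\mu(\Phi_iz),
\end{equation}
with sums over the right forest. On the left, $S_\sL$ and $Z$ are likewise the
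sums of $\Gamma_\nu((z\cK^{-1})^\herm)$ and $\Gamma_\mu((z\cK^{-1})^\herm)$ over
the left forest.

For $X\succeq0$ and $\lambda>0$, let $\tau_\lambda(X)=\tr\min(X,\lambda)$ be the
sum of the eigenvalues of $X$ capped at $\lambda$. It is monotone in $X$ and at
most $\tr X$. It is also subadditive, by Rotfel'd's inequality
$\tr\phi(X+Y)\le\tr\phi(X)+\tr\phi(Y)$ for $X,Y\succeq0$ and concave
nondecreasing $\phi$ with $\phi(0)=0$ \cite[Section~IV.2]{Bha97}.

\begin{lemma}[Decay of the Gramians]\label{lem:decay}
Let $\lambda>0$ and $b=\min(2-\beta,\beta/2)$. In either forest, let
$\mathsf{W}_j=\{z:2^j\sqrt\lambda<|z|\le2^{j+1}\sqrt\lambda\}$ for
$j\in\mathbb{Z}$. If the functions $f_z$ are analytic or anti-analytic with
$|f_z|\le|z|$, then
\begin{equation}\label{eq:window}
  \sum_{z\in\mathsf{W}_j}\tau_\lambda(\Gamma_\nu(f_z))
  \lesssim2^{-b|j|}\lambda^{1-\beta/2}.
\end{equation}
Consequently, $\tau_\lambda(Z)\lesssim\lambda^{1-\beta/2}$ and
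$\tau_\lambda(S)\lesssim\lambda^{1-\beta/2}$ on both sides.
\end{lemma}
\begin{proof}
We have $\min(x,\lambda)\le\min(x,\lambda^{1-\beta/4}x^{\beta/4})$ and
$\gamma_\nu(\beta/2)<\infty$. So each summand is
\[
  \lesssim\min\big(|z|^2,\lambda^{1-\beta/4}|z|^{\beta/2}\big)
  \lesssim\lambda\min(4^j,2^{j\beta/2}).
\]
By Lemma~\ref{lem:count}, there are $\lesssim2^{-j\beta}\lambda^{-\beta/2}$
summands, which proves~\eqref{eq:window}. The last claim follows by summing over
$j$, using \eqref{eq:dom}, \eqref{eq:nodesum} and subadditivity.
\end{proof}

\subsection{Selection of the interpolation points}

We use the following theorem of Cohen, Nelson and Woodruff~\cite{CohNW16}, which
extends~\cite{BatSS12}.
\begin{quote}
Let $Q=\sum_la_la_l^\trans$ be a finite sum with real vectors $a_l$, and suppose
$\|Q\|\le1$ and $\tr Q\le d$, where $d\ge1$. For $0<\delta<1$, there are weights
$t_l\ge0$, of which $O(d/\delta^2)$ are nonzero, such that
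$\|\sum_lt_la_la_l^\trans-Q\|\le\delta$. The implied constant is absolute.
\end{quote}
The same holds for complex vectors. Indeed, apply it to
$(\operatorname{Re}a_l,\operatorname{Im}a_l)$, which at most doubles the error.
Sparsification is a known tool for choosing sampling points; see,
e.g.,~\cite{DolKU23}. We need a version that also controls the trace.

\begin{lemma}[Sparsification]\label{lem:sparse}
Let $Q=\int\xi\xi^\herm\dd\omega$, with $\omega$ finite and $\xi$ continuous on a
compact space. Suppose $\tau_\lambda(Q)\le\lambda d$ with $d\ge1$, and let
$0<\delta<1$. Then there are a nonnegative combination $Y$ of $O(d/\delta^2)$
values of $\xi\xi^\herm$ and a matrix $E\succeq0$ such that
\[
  \pm(Y-Q)\preceq\delta Q+E,\qquad\|E\|\le\lambda,\qquad\tr E\le6\lambda d.
\]
\end{lemma}
\begin{proof}
By Carath\'eodory's theorem, we may assume that $\omega$ has finite support. Put
$D=\max(Q,\lambda)^{-1/2}$, so that $\|DQD\|\le1$ and $\tr DQD\le d$. The Gramian
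of the extended vectors $(D\xi,\|D\xi\|/\sqrt d)$ has norm at most $2$ and trace
at most $d+1$. Sparsify it to accuracy $\delta/2$, and form $Y$ with the
resulting weights. The leading block shows that $X=D(Y-Q)D$ has
$\|X\|\le\delta/2$. The last diagonal entry shows that $\tr DYD\le2d$. Thus
$X_{\mathrm a}=(X^2)^{1/2}$ has trace at most $3d$. Let $P$ be the spectral
projector of $Q$ for the eigenvalues above $\lambda$, and $P'=I-P$. Then
\[
  \pm X\preceq X_{\mathrm a}\preceq2PX_{\mathrm a}P+2P'X_{\mathrm a}P'
  \preceq\delta P+2P'X_{\mathrm a}P'.
\]
Multiplying by $D^{-1}$ on both sides gives the claim with
$E=2\lambda P'X_{\mathrm a}P'$.
\end{proof}

Applying Lemma~\ref{lem:sparse} directly to $S$ is not enough. The selected words
do not form a tree, and adding their initial or final segments multiplies their
number by their length. We therefore grow the tree in stages, lowering the
threshold $\lambda$ geometrically as in~\cite{KapLMMS17} and prolonging earlier
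words by a bounded number of points in each stage.

\begin{lemma}[Selection of the trees]\label{lem:select}
For $G\in\fS$ and $0<\lambda\le1$, there are trees $\sR,\sL$ with
$|\sR|+|\sL|\lesssim\lambda^{-\beta/2}$, whose runs have length one and whose
points lie within distance $\varrho$ of $F$, with the following property. If
$\Pi$ is the orthogonal projector onto the complement of
$\mspan\{x_u,y_v:u\in\sR,v\in\sL\}$, then
\[
  \|\Pi S_\sR\Pi\|\lesssim\lambda,\qquad\|\Pi S_\sL\Pi\|\lesssim\lambda.
\]
\end{lemma}
\begin{proof}
We treat both sides at once in the notation~\eqref{eq:gram}. The matrix
$\cL^j(Z_1)$ is an integral of terms $\xi\xi^\herm$, each determined by a string
of $j+1$ points of $F$ and their channels. Every application of $\cL$ or $\cF$
prolongs the string by one point. We call a finite nonnegative combination of
such terms a \emph{sample}.

By Lemma~\ref{lem:decay}, there is $a\lesssim1$ with
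$\tau_t(Z)\le at^{1-\beta/2}$ for all $t>0$. Put $\Lambda=8^{2/\beta}$,
$\lambda_j=\Lambda^j\lambda$ and $\delta_j=2^{-j-3}$. Fix the smallest $\ell$
with $20\Lambda\vartheta^\ell\le1$ and the smallest $J\ge0$ with
$\lambda_J\ge\|Z\|$. For $j=J,J-1,\dots,0$, we construct samples $Y_j$ and
matrices $E_j\succeq0$ with
\begin{equation}\label{eq:inv}
  \pm(Y_j-Z)\preceq\varepsilon_jZ+E_j,\qquad\|E_j\|\le2\lambda_j,\qquad
  \tr E_j\le20a\lambda_j^{1-\beta/2},
\end{equation}
where $\varepsilon_j=\sum_{i=j}^{J-1}2\delta_i\le1/2$. We start with $Y_J=0$ and
$E_J=Z$, which is admissible since $\tr Z=\tau_{\lambda_J}(Z)$. Given stage
$j+1$, set
\[
  Q_j=\sum_{i<\ell}\cL^i(Z_1)+\cL^\ell(Y_{j+1}),\qquad E'=\cL^\ell(E_{j+1}).
\]
Since $Q_j-Z=\cL^\ell(Y_{j+1}-Z)$ and $\cL^\ell(Z)\preceq Z$, the choice of
$\ell$ gives
\[
  \pm(Q_j-Z)\preceq\varepsilon_{j+1}Z+E',\qquad\|E'\|\le\lambda_j/10,\qquad
  \tr E'\le a\lambda_j^{1-\beta/2}.
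\]
In particular, $Q_j\preceq2Z+E'$, so $\tau_{\lambda_j}(Q_j)\le\lambda_jd_j$ with
$d_j=3a\lambda_j^{-\beta/2}$. Here $d_j\ge1$, because $\lambda_j<\|Z\|$ implies
$\tau_{\lambda_j}(Z)\ge\lambda_j$. Apply Lemma~\ref{lem:sparse} to $Q_j$ with
$\lambda_j$, $d_j$ and $\delta_j$ to obtain $Y_j$ and $E$. Then
\[
  \pm(Y_j-Z)\preceq\delta_j(2Z+E')+E+\varepsilon_{j+1}Z+E',
\]
and~\eqref{eq:inv} holds with $E_j=E+2E'$. The sample $Y_j$ has
$\lesssim d_j/\delta_j^2\lesssim2^{-j}\lambda^{-\beta/2}$ strings. Each of them
has at most $\ell$ points or prolongs a string of $Y_{j+1}$ by $\ell$ points.

Now put $Q=S_1+\cF(Y_0)$. By~\eqref{eq:inv},
$\pm(Q-S)\preceq S/2+\cF(E_0)$. Hence $S\preceq2Q+2\cF(E_0)$, and
$\tau_\lambda(Q)\lesssim\lambda^{1-\beta/2}$ by Lemma~\ref{lem:decay}. One more
application of Lemma~\ref{lem:sparse}, with $\delta=1/2$, gives a combination $Y$
of $\lesssim\lambda^{-\beta/2}$ matrices $x_ux_u^\herm$ (on the left,
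$y_vy_v^\herm$) with $Q\preceq2Y+2\lambda I$. Let $\sR$ (respectively $\sL$) be
the smallest tree containing these words. Its size is
$\lesssim\lambda^{-\beta/2}(1+\ell\sum_j2^{-j})\lesssim\lambda^{-\beta/2}$.
Finally, $\Pi Y\Pi=0$ and $S\preceq4Y+4\lambda I+2\cF(E_0)$, so
$\|\Pi S\Pi\|\lesssim\lambda$.
\end{proof}

\subsection{Convergence rate}

\begin{theorem}[Convergence of structured interpolation]\label{thm:upper}
For every $G\in\fS$ and $r\ge1$, there are trees $\sR,\sL$ with
$|\sR|+|\sL|\le r$, whose runs have length one and whose points lie within
distance $\varrho$ of $F$, with the following property. If $W=V$ is an
orthonormal basis of $\mspan\{x_u,y_v:u\in\sR,v\in\sL\}$, then the
model~\eqref{eq:proj} matches all covered words and satisfies
\[
  \|G-\hG\|_\mu\lesssim r^{-\alpha}.
\]
\end{theorem}
\begin{proof}
Take the trees of Lemma~\ref{lem:select}, so that $\Pi_V=\Pi_W=\Pi$. The
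interpolation property is Theorem~\ref{thm:interp}. We show that
\begin{equation}\label{eq:goal}
  \|G-\hG\|_\mu\lesssim\lambda^{1-\beta/4}.
\end{equation}
For $r$ above a constant, we may then take $\lambda$ to be a constant multiple of
$r^{-2/\beta}$, which gives the claim by~\eqref{eq:alpha}. For smaller $r$, empty
trees and $\hG=0$ suffice.

A node $z$ of the right forest at depth $h-1$ determines channels
$i_0,\dots,i_{h-1}$. Let $\phi_z(s_1,\dots,s_{h-1})$ be the product of the
functions $\varphi$ in~\eqref{eq:children} along the path to $z$, with
$\phi_z=1$ for roots. By induction, almost everywhere,
\[
  x_h=\sum_z\phi_z(s_1,\dots,s_{h-1})\,\cK(s_h)^{-1}z(s_h),
\]
where the sum is over the nodes at depth $h-1$ with the channels of $x_h$.
Inserting this into~\eqref{eq:error} gives $G-\hG=\sum_{d\ge0}\sum_ze_{z,d}$. Here
$e_{z,d}$ has the entries
\[
  \phi_z\cdot y_{h+d}^\herm\,M_{h+d,h}\,\cK(s_h)^{-1}z(s_h)
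\]
for all levels $k\ge h+d$ and all channels that begin with those of $z$, and zero
entries otherwise. In each entry, the sum is finite.

For fixed $d$, distinct nodes of an antichain give orthogonal $e_{z,d}$. Indeed,
consider the place where their paths separate. Either the channels differ there,
so the two elements occupy different entries, or the two functions $\varphi$ are
orthogonal and no other factor depends on their variable.

Since $\|T_l\|\le1$, we have $\|M_{h+d,h}\|\le(1+\kappa)^2\eta^d$. Fix
$s_{h+d}\in F$, and sum and integrate $y_{h+d}y_{h+d}^\herm$ over the levels, its
channels and its other variables. By~\eqref{eq:dom}, the result is
$\preceq S_\sL$. There are $m^d$ choices for the channels in $M_{h+d,h}$, and
$M_{h+d,h}=\Pi M_{h+d,h}\Pi$. Therefore,
\[
  \|e_{z,d}\|_\mu^2\le(1+\kappa)^4\vartheta^d\,\|\Pi S_\sL\Pi\|
  \int\|\Pi\cK^{-1}z\|^2\dd\mu
  \lesssim\vartheta^d\lambda\,\tr\big(\Pi\,\Gamma_\nu(\cK^{-1}z)\,\Pi\big).
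\]
The ordered eigenvalues of $\Pi\Gamma_\nu(\cK^{-1}z)\Pi$ are bounded by those of
$\Gamma_\nu(\cK^{-1}z)$. By~\eqref{eq:nodesum}, they are also bounded by
$\|\Pi S_\sR\Pi\|\lesssim\lambda$. So the trace is
$\lesssim\tau_\lambda(\Gamma_\nu(\cK^{-1}z))$. Each $\mathsf{W}_j$ is a union of
$\lesssim1$ antichains, and orthogonality and~\eqref{eq:window} yield
\[
  \Big\|\sum_{z\in\mathsf{W}_j}e_{z,d}\Big\|_\mu^2
  \lesssim\vartheta^d\,2^{-b|j|}\,\lambda^{2-\beta/2}.
\]
Taking square roots and summing over $d\ge0$ and $j\in\mathbb{Z}$
proves~\eqref{eq:goal}.
\end{proof}

The next theorem shows that this rate cannot be improved by other points, by
tangential directions, by other projections, or by giving up the structure. The
last step of its proof is the usual comparison with a low-rank Hankel matrix;
cf.~\cite{BalPP15}.

\begin{theorem}[Optimality of the rate]\label{thm:lower}
For every $r\ge1$, there is $G\in\fS$ such that
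\[
  \|G-\widetilde G\|_\mu\gtrsim r^{-\alpha}
\]
for every structured bilinear system $\widetilde G$ of order at most $r$ whose
matrix functions are continuous on $F$, with $\widetilde\cK$ invertible there.
\end{theorem}
\begin{proof}
Put $\delta=(4r)^{-1/\beta}$, and fix $D$ with $\eta^D\le\delta$.
By~\eqref{eq:beta}, there is an analytic $f\colon\Omega\to\C^d$ with $|f|\le1$ and
$(m\eta^\beta\tr\Gamma_\mu(f)^{\beta/2})^D\ge3/4$. After a unitary transformation
and deletion of components that vanish on $F$, we have
$f_j=\sqrt{\lambda_j}\,\varphi_j$, with $\lambda_j>0$ and $\varphi_j$ orthonormal
in $L^2(\mu)$. Consider strings $u$ over the letters $a=(i,j)$. Let
$t_a=\eta\sqrt{\lambda_j}$, and let $t_u$ be the product of the $t_a$ over the
letters of $u$. Then
\[
  t_a\le\eta,\qquad\tfrac34\le\Big(\sum_at_a^\beta\Big)^D\le1,\qquad
  \sum_at_a^{\beta/2}\le m\gamma_\mu(\beta/2).
\]

First, we select a set of strings of nearly equal size. Let
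$\mathsf{I}=\{u:t_u>\delta\}$, and let $\mathsf{B}$ consist of the strings
$ua\notin\mathsf{I}$ with $u\in\mathsf{I}$. Every string of length $D$ has
exactly one initial segment in $\mathsf{B}$, so
$\sum_{u\in\mathsf{B}}t_u^\beta\ge3/4$. Lemma~\ref{lem:count}, summed over dyadic
ranges, gives $\sum_{u\in\mathsf{I}}t_u^{\beta/2}\lesssim\delta^{-\beta/2}$.
Hence, for $c>0$,
\[
  \sum_{u\in\mathsf{B},\ t_u\le c\delta}t_u^\beta
  \le(c\delta)^{\beta/2}\sum_{u\in\mathsf{I}}t_u^{\beta/2}\sum_at_a^{\beta/2}
  \lesssim c^{\beta/2}.
\]
Fix $c\gtrsim1$ so that this sum is at most $1/4$, and let
$\mathsf{U}=\{u\in\mathsf{B}:t_u>c\delta\}$. Since $t_u^\beta\le1/(4r)$ on
$\mathsf{B}$, we get $|\mathsf{U}|\ge2r$.

Second, we define $G$. Its state space has a standard basis consisting of
vectors $b_u$ and $b_u'$ for $u\in\mathsf{I}$, and $b_u=b_u'$ for
$u\in\mathsf{B}$. Set $\cK=I$, $\cB=b_\emptyset e_1^\trans$,
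$\cC=e_1(b'_\emptyset)^\trans$ and
\[
  \cN_i(s)=\eta\sum_{u\in\mathsf{I}}\sum_jf_j(s)\,b_{u(i,j)}b_u^\trans
  +\eta\sum_{u\in\mathsf{I}}\sum_jf_j(s)\,b_u'(b'_{u(i,j)})^\trans.
\]
The first sum has orthogonal columns and the second has orthogonal rows, all of
norm at most $\eta$. The two sums occupy disjoint sets of rows and of columns.
Thus $\|\cN_i\|\le\eta$ and $G\in\fS$.

Third, let $u,v\in\mathsf{U}$, and write $u$ followed by the reversal of $v$ as
$(i_1,j_1)\cdots(i_{k-1},j_{k-1})$. Let $H_{vu}$ be the inner product, in
$L^2(\mu^{\otimes k})$, of the entry of $G_k$ with channels
$1,i_1,\dots,i_{k-1},1$ and the function
$\varphi_{j_1}(s_1)\cdots\varphi_{j_{k-1}}(s_{k-1})$. The letters of $u$ carry
$b_\emptyset$ to $t_ub_u$, and those of $v$ carry $(b'_\emptyset)^\trans$ to
$t_vb_v^\trans$. So $H=\operatorname{diag}(t_u^2)_{u\in\mathsf{U}}$. Define
$\widetilde H$ from $\widetilde G$ in the same way. By~\eqref{eq:entry},
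$\widetilde H_{vu}$ is a row depending only on $v$ times a column depending only
on $u$, both of length at most $r$. Hence $\widetilde H$ has rank at most $r$. No
element of $\mathsf{U}$ is an initial segment of another, so distinct pairs
$(u,v)$ give distinct strings and thus orthonormal test functions. Bessel's
inequality and the Eckart--Young theorem now give
\[
  \|G-\widetilde G\|_\mu^2\ge\|H-\widetilde H\|_{\mathrm F}^2
  \ge(|\mathsf{U}|-r)(c\delta)^4\gtrsim r^{1-4/\beta}=r^{-2\alpha}.\qedhere
\]
\end{proof}

Together, Theorems~\ref{thm:upper} and~\ref{thm:lower} prove~\eqref{eq:main}.

\subsection{Examples}

For concentric circles, the exponent can be computed explicitly.

\begin{corollary}[Explicit rate]\label{cor:disc}
Let $\Omega=\{|s|<1/\rho\}$ with $0<\rho<1$, and let $\mu$ be the normalized arc
length on the unit circle. Then
\[
  \alpha=\frac12+\frac2q,\qquad\text{where $q>0$ solves}\qquad
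  m(\sqrt m\,\eta)^q+\rho^q=1.
\]
\end{corollary}
\begin{proof}
Define $q$ by $1/q=1/\beta-1/2$, so that $\alpha=1/2+2/q$. If
$f=\sum_jf_j(\rho s)^j$ and $|f|\le1$, then $\sum_j\|f_j\|^2\le1$ and
$\Gamma_\mu(f)=\sum_j\rho^{2j}f_jf_j^\herm$. The inequalities of Rotfel'd and
H\"older give
\[
  \tr\Gamma_\mu(f)^{\beta/2}\le\sum_j\rho^{j\beta}\|f_j\|^\beta
  \le(1-\rho^q)^{-\beta/q}.
\]
The functions $f=\big((1-\rho^q)^{1/2}\rho^{qj/2}(\rho s)^j\big)_{0\le j<d}$
approach this bound as $d\to\infty$. So
$\gamma_\mu(\beta)=(1-\rho^q)^{-\beta/q}$. Raising~\eqref{eq:beta} to the power
$q/\beta=1+q/2$ gives the equation for $q$.
\end{proof}

For instance, $m=1$ and $\eta=\rho=1/2$ give the exact order $r^{-5/2}$. The
corollary also describes the unavoidable effect of the number of inputs on the
reduced order.

Apart from scaling, the class $\fS$ contains the standard structures. Consider
the mechanical system~\eqref{eq:mech} with symmetric positive definite $M,D,K$,
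or a delay system with $\cK(s)=sI-A-e^{-s\tau}A_{\mathrm d}$, where $A$ and
$A_{\mathrm d}$ are symmetric, $A_{\mathrm d}\succeq0$ and
$A+A_{\mathrm d}\prec0$. In both cases, $x^\herm\cK(s)x\ne0$ for $x\ne0$ and
$\operatorname{Re}s\ge0$. By compactness, \eqref{eq:class} holds near any bounded
band of the imaginary axis once the matrix functions are multiplied by suitable
constants. Multiplying all $\cN_i$ by $t$ amounts to weighting $G_k$ by
$t^{k-1}$, and it does not change the interpolation spaces.

The usual $\mathcal{H}_2$-norm fits into Corollary~\ref{cor:disc}. For
$\sigma>0$, substitute $s=\sigma(1+\zeta)/(1-\zeta)$ and replace $\cK(s)$ by
$\sqrt{2\sigma}\,\cK(s)/(s+\sigma)$. Then $\|\cdot\|_\mu$ on the circle
$|\zeta|=1$ is the $\mathcal{H}_2$-norm of the original system, and the rate
applies whenever the transformed system satisfies~\eqref{eq:class} on a larger
disc.

\section{Conclusions}\label{sec:concl}

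We determined all interpolation conditions that two-sided projection enforces
for structured bilinear systems, for arbitrary trees of points, derivative
orders and channels. We then showed that structure-preserving interpolation at
well-chosen points attains the best possible worst-case error on the class
$\fS$, up to a constant factor. This holds for every frequency weight considered
here, any number of inputs and the whole range $m\eta^2<1$.

The rate result has three limits. It relies on the coercivity
in~\eqref{eq:class}, which keeps the projected model well posed. It is a
worst-case statement, and the extremal systems use frequency-dependent bilinear
terms, so individual systems or narrower structures may admit faster
convergence. Finally, the selection in Lemma~\ref{lem:select} uses Gramians of
the full-order system. Turning it into an efficient large-scale algorithm is a
separate task.

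\end{document}
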